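\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kc}{{\mathcal C}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kp}{{\mathcal P}}
\newcommand{\IA}{{\mathbb A}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IH}{{\mathbb H}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\gothq}{{\mathfrak q}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Hook Ideals and the Cup Product]{Hook Ideals and the Cup Product on the Hilbert Scheme of the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Lehn and Sorger, the ring $H^*(\Hilb^n(\IA^2_\IC);\IZ)$ is the associated graded of the centre of $\IZ[S_n]$. We give a short proof, over $\IZ$ and for the same isomorphism. It rests on one finite difference, which computes both the top coefficients of symmetric polynomials in the Jucys--Murphy elements and the tautological Chern numbers of the punctual Hilbert scheme.
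\end{abstract}

\maketitle

\section{Introduction}

Let $H_n$ be the Hilbert scheme of $n$ points in the complex affine plane, and let $\kc(S_n)$ be the group of integer valued class functions on $S_n$. The spaces
$$\kc=\bigoplus_{n\geq0}\kc(S_n)\otimes\IQ\qquad\text{and}\qquad
\IH=\bigoplus_{n\geq0}H^*(H_n;\IQ)$$
are two models of the vertex algebra $\kp=\IQ[p_1,p_2,\ldots]$. The identifications are the Frobenius map $\Phi:\kc\to\kp$ (see \cite{FJW}) and the map $\Psi:\kp\to\IH$ of Nakajima and Grojnowski \cite{Nakajima,Grojnowski}. Equip $\kc(S_n)$ with the graded version (\ref{eq:cup}) of the convolution product, and give $H^{2d}$ degree $d$. The purpose of this paper is to give a simple proof of the following result.

\begin{theorem}[Lehn and Sorger \cite{LS}]\label{th:Main}---
For every $n\geq0$ the map $\Psi\Phi:\kc\to\IH$ restricts to an isomorphism of graded rings
$$\kc(S_n)\lra H^*(H_n;\IZ).$$
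\end{theorem}

We construct the inverse map, by integrating over products of punctual Hilbert schemes. A symmetric polynomial $f$ in $n$ variables can be evaluated at the Jucys--Murphy elements and at the Chern roots of the tautological bundle. The theorem reduces to the assertion that for $f$ homogeneous of degree $n-1$ the coefficient of an $n$-cycle in the former and the integral of the latter over the punctual Hilbert scheme are equal. We show that both are $f(1,\ldots,1)/n$. Apart from textbook facts on Chern classes and the Gysin sequence, we use the smoothness and the additive cohomology of $H_n$, the irreducibility and dimension of the punctual Hilbert scheme, and the eigenvalues of the Jucys--Murphy elements. Of $\Phi$ and $\Psi$ we need only the definitions.

The proof in \cite{LS} depends on three theorems of Lehn about tautological classes and Nakajima's operators \cite{Lehn}, on the generators of $H^*(H_n;\IZ)$ found by Ellingsrud and Str\o mme \cite{ES93}, and, for integrality, on a comparison of determinants. Vasserot's independent proof \cite{Vasserot} identifies all torus fixed points with Schur functions, by means of the localization theorem, the tangent weights, the equivariant Heisenberg relations and a geometric model of the monomial symmetric functions. Like the proof of Etingof and Ginzburg through Cherednik algebras \cite{EG}, it has complex coefficients. Thibon \cite{Thibon} has recently recovered the rational statement by normal ordering of differential operators. We need none of these tools, and integrality requires no separate argument.

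Several ingredients are borrowed. The torus action is the one used by Vasserot, and the correspondence between Jucys--Murphy elements and Chern roots is well known \cite{LT,LQW}. Propositions \ref{pr:Coefficients}, \ref{pr:Onto}, \ref{pr:Euler} and \ref{pr:Duality} are known; we include their proofs. Formulas equivalent to Proposition \ref{pr:Main}, and alternating sums over hooks, occur in the work of Boissi\`ere and Nieper-Wi\ss kirchen \cite{Boissiere,BNW}, which builds on \cite{Lehn,Vasserot}. Thibon \cite[\S13]{Thibon} also interprets the structure constants of $\kc(S_n)$ as intersection numbers on the punctual Hilbert scheme. What we believe to be new is the induction in Section \ref{se:Hooks}, which finds these numbers directly, so that the theorem can be deduced from them.

The case $n=0$ is trivial, and we assume $n\geq1$ in the proof.

\section{The graded ring of class functions}

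We identify $\kc(S_n)$ with the centre of $\IZ[S_n]$. It has a basis indexed by the partitions $\lambda$ of $n$, where $\chi_\lambda$ is the sum of the permutations of cycle type $\lambda$. If $\lambda=(\lambda_1,\ldots,\lambda_r)$ has $\alpha_i$ parts equal to $i$, then by definition
\begin{equation}\label{eq:Phi}
\Phi(\chi_\lambda)=\frac{p_{\lambda_1}\cdots p_{\lambda_r}}{\lambda_1\cdots\lambda_r\,\prod_i\alpha_i!}.
\end{equation}

A permutation with $r$ cycles has \emph{degree} $n-r$. We write $\Pi(n,d)$ for the set of cycle types of degree $d$, that is, of partitions of $n$ into $n-d$ parts. Multiplication by a transposition either joins two cycles or cuts one in two. Hence the degree is the least length of a factorization into transpositions, and it filters the ring $\IZ[S_n]$. The associated graded product is
\begin{equation}\label{eq:cup}
\sigma\cup\pi=\begin{cases}\sigma\pi&\text{if }\deg\sigma\pi=\deg\sigma+\deg\pi,\\0&\text{otherwise.}\end{cases}
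\end{equation}
It makes $\kc(S_n)$ a graded ring.

Let $\Lambda_n=\IZ[z_1,\ldots,z_n]^{S_n}$, with homogeneous components $\Lambda_n(d)$ and elementary symmetric polynomials $e_d$. The Jucys--Murphy elements are $J_k=\sum_{i<k}(i\ k)$ for $1\leq k\leq n$. We recall their classical properties.

\begin{theorem}[Jucys \cite{Jucys}, Murphy \cite{Murphy81}]\label{th:Jucys}---
The $J_k$ commute in $\IZ[S_n]$. For $f\in\Lambda_n$ the element $f(J)=f(J_1,\ldots,J_n)$ is central. It acts on an irreducible representation by the value of $f$ at the contents $j-i$ of the boxes $(i,j)$ of its Young diagram.
\end{theorem}

We apply this only to the exterior powers $\bigwedge^kW$, $0\leq k\leq n-1$, of the standard representation $W$ of dimension $n-1$. Their diagrams are the hooks $(n-k,1^k)$, with contents
$$w_k=(-k,\,1-k,\,\ldots,\,n-1-k).$$

For $f\in\Lambda_n(d)$ let $\rho(f)$ be the component of degree $d$ of $f(J)$. As $f(J)$ has no components of higher degree, we obtain a homomorphism of graded rings
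$$\rho:\Lambda_n\lra(\kc(S_n),\cup).$$

\section{Linear forms on symmetric polynomials}

For $f\in\Lambda_n$ with component $f_{n-1}$ in degree $n-1$, put
$$\phi_n(f)=\frac1n\,f_{n-1}(1,\ldots,1).$$
For instance $\phi_n(e_{n-1})=1$. If $\deg f\leq n-1$, then $f(w_k)$ is a polynomial in $k$ of degree at most $n-1$, in which $(-k)^{n-1}$ has coefficient $n\phi_n(f)$. Taking its $(n-1)$-st difference gives
\begin{equation}\label{eq:Difference}
\sum_{k=0}^{n-1}(-1)^k\binom{n-1}{k}f(w_k)=n!\,\phi_n(f)\qquad\text{for }\deg f\leq n-1.
\end{equation}

Given a partition $\lambda$ of $n$, divide $\{1,\ldots,n\}$, and with it the variables, into consecutive blocks of sizes $\lambda_1,\ldots,\lambda_r$. This embeds $\Lambda_n$ in $\Lambda_{\lambda_1}\otimes\cdots\otimes\Lambda_{\lambda_r}$. Let $\phi_\lambda$ be the restriction of $\phi_{\lambda_1}\otimes\cdots\otimes\phi_{\lambda_r}$ to $\Lambda_n$. Thus $\lambda_1\cdots\lambda_r\,\phi_\lambda(f)$ is the sum of the coefficients of those monomials in $f$ which have degree $\lambda_i-1$ in the $i$-th block for every $i$.

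The next formula appears in other notation in \cite{Murray,MN}.

\begin{proposition}\label{pr:Coefficients}---
For $f\in\Lambda_n(d)$ we have
$$\rho(f)=\sum_{\lambda\in\Pi(n,d)}\phi_\lambda(f)\,\chi_\lambda.$$
\end{proposition}

\begin{proof}
First let $d=n-1$, and let $a$ be the common coefficient of the $(n-1)!$ cycles of length $n$ in $f(J)$. The number
$$\sum_k(-1)^k\tr\big(\pi\,|\,{\textstyle\bigwedge^k}W\big)=\det(1-\pi\,|\,W)$$
is $n$ if $\pi$ is an $n$-cycle. Otherwise it is $0$, since $\pi$ then fixes a nonzero vector of $W$. So the alternating sum of the traces of $f(J)$ is $n!\,a$. By Theorem \ref{th:Jucys} this sum is the left hand side of (\ref{eq:Difference}). Hence $a=\phi_n(f)$.

Now let $\lambda\in\Pi(n,d)$ be arbitrary, and let $\pi=\pi_1\cdots\pi_r$, where $\pi_i$ permutes the $i$-th block cyclically. In a factorization of $\pi$ into $d$ transpositions, every factor joins two cycles of the preceding partial product, so it exchanges two letters of the same block. In computing the coefficient of $\pi$ in $f(J)$ we may therefore replace the $J_k$ by the Jucys--Murphy elements of the factors of $S_{\lambda_1}\times\cdots\times S_{\lambda_r}$. Write $f$ as a sum of terms $g_1\otimes\cdots\otimes g_r$ of total degree $d$, with $g_i$ homogeneous. Such a term contributes the product of the coefficients of $\pi_i$ in $g_i(J)$. This is zero if $\deg g_i<\lambda_i-1$ for some $i$. Otherwise $\deg g_i=\lambda_i-1$ for all $i$, and the first case applies. Either way the contribution is $\prod_i\phi_{\lambda_i}(g_i)$.
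\end{proof}

The following consequence goes back to Farahat and Higman \cite{FH}, and the use of monomial symmetric polynomials to Murphy \cite{Murphy83}.

\begin{proposition}\label{pr:Onto}---
The homomorphism $\rho$ is surjective.
\end{proposition}

\begin{proof}
For $\mu\in\Pi(n,d)$ let $s(\mu)$ be the number of parts greater than $1$, and let $f_\mu\in\Lambda_n(d)$ be the sum of the distinct monomials in the orbit of $z_1^{\mu_1-1}\cdots z_r^{\mu_r-1}$. Each of them involves exactly $s(\mu)$ variables. Let $\lambda\in\Pi(n,d)$ satisfy $s(\lambda)\geq s(\mu)$. A monomial contributing to $\phi_\lambda(f_\mu)$ needs a variable from each of the $s(\lambda)$ blocks of size greater than $1$. So it has exactly one from each, with exponent $\lambda_i-1$. This forces $\lambda=\mu$, in which case there are $\lambda_1\cdots\lambda_r$ such monomials. Thus
$$\rho(f_\mu)\in\chi_\mu+\sum_{s(\lambda)<s(\mu)}\IZ\chi_\lambda,$$
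and we conclude by induction on $s(\mu)$.
\end{proof}

\section{The punctual Hilbert scheme}

Let $Z_n\subset H_n$ be the reduced locus of subschemes supported at the origin. We take three facts from the literature.
\begin{itemize}
\item $H_n$ is a smooth variety of dimension $2n$ \cite{Fogarty}.
\item $Z_n$ is projective and irreducible of dimension $n-1$ \cite{Briancon}.
\item $H_n$ has no odd cohomology, and $H^{2d}(H_n;\IZ)$ is free of rank $|\Pi(n,d)|$ \cite{ES87}.
\end{itemize}
We identify the cohomology of $H_n$ with its Borel--Moore homology. The universal family $q:\Xi_n\to H_n$ is finite and flat of degree $n$. The tautological bundle $V_n=q_*\ko_{\Xi_n}$ has fibre $\ko_\xi=\IC[x,y]/I_\xi$ at $\xi$. Evaluation at the Chern roots of its dual is a homomorphism of graded rings
$$\kappa:\Lambda_n\lra H^*(H_n;\IZ),\qquad\kappa(e_d)=c_d(V_n^\vee).$$

A subscheme has \emph{type} $\lambda$ if its connected components have lengths $\lambda_1,\ldots,\lambda_r$. Let $X_\lambda\subset H_n$ be the closure of the set of such subschemes, and write $X_n$ for $X_{(n)}$. Then $X_\lambda$ is irreducible of dimension $\sum(\lambda_i+1)=n+r$, and each of its members either has type $\lambda$ or is supported at fewer than $r$ points.

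Let $Q\subset H_n\times H_{n+m}$ be the closure of the set of pairs $(\xi,\xi\sqcup\eta)$ with $\eta\in X_m$ disjoint from $\xi$. Nakajima's operator, normalized as in \cite{Lehn,LS}, is $\gothq_m(\beta)=pr_{2*}(pr_1^*\beta\cap[Q])$. The map $\Psi$ sends $p_{\lambda_1}\cdots p_{\lambda_r}$ to $\gothq_{\lambda_1}\cdots\gothq_{\lambda_r}(1)$, where $1\in H^0(H_0)$.

We recall how to evaluate this. The class $\gothq_m[X_\lambda]$ has complex dimension $n+m+r+1$. To compute it we may discard the members of $H_{n+m}$ supported at $r$ or fewer points, which form a closed set of smaller dimension. The remaining pairs in $Q$ over $X_\lambda$ are the $(\xi,\xi\sqcup\eta)$ with $\xi$ of type $\lambda$, and near them $Q$ is an open subset of $H_n\times X_m$. A subscheme of type $\lambda\cup(m)$ arises in this way once for each of its components of length $m$. So $\gothq_m[X_\lambda]=(\alpha_m+1)[X_{\lambda\cup(m)}]$, and with (\ref{eq:Phi}) we get
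\begin{equation}\label{eq:PsiPhi}
\Psi\Phi(\chi_\lambda)=\frac{[X_\lambda]}{\lambda_1\cdots\lambda_r}.
\end{equation}

Together, the next two identities give the intersection number $[X_n]\cdot[Z_n]=(-1)^{n-1}n$ of Ellingsrud and Str\o mme \cite{ES98}. Cutting out the punctual locus in $\Xi_n$ by traces is an idea of Haiman \cite{Haiman}.

\begin{proposition}\label{pr:Euler}---
We have $\int_{Z_n}c_{n-1}(V_n)=1$ and $[X_n]=n\,c_{n-1}(V_n^\vee)$.
\end{proposition}

\begin{proof}
The section $1$ of $V_n$ vanishes nowhere, so $E=V_n/\ko$ is a bundle of rank $n-1$ with the same Chern classes. We compute top Chern classes by zeros of sections \cite[\S14.1]{Fulton}. Multiplicities will be checked on the open set $U\subset H_n$ where $1,x,\ldots,x^{n-1}$ is a basis of $\ko_\xi$. It is the affine space of ideals $(g(x),\,y-h(x))$ with $g$ monic of degree $n$ and $\deg h<n$.

On $Z_n$ the element $y\in\ko_\xi$ is nilpotent. Hence the section $y$ of $E|_{Z_n}$ vanishes only where $y\in I_\xi$, that is, at the ideal $(x^n,y)$. The affine space $Z_n\cap U$ is given by $g=x^n$ and $h=h_1x+\cdots+h_{n-1}x^{n-1}$. In the frame $x,\ldots,x^{n-1}$ the section is $(h_1,\ldots,h_{n-1})$. Its only zero is simple, which proves the first identity.

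A point of $\Xi_n$ is a pair $(\xi,P)$ with $P\in\xi$. The linear form
$$\ko_\xi\lra\IC,\qquad v\mapsto\tr(v\,|\,\ko_\xi)-n\,v(P)$$
kills $1$, and so defines a section of $q^*E^\vee$. The trace is the sum of the values of $v$ on $\xi$, with multiplicities, so this section vanishes exactly when $\xi$ is supported at $P$. Its zero set $Y\cong Z_n\times\IA^2$ is irreducible of codimension $n-1$ and maps bijectively to $X_n$. Over $U$ write $P=(a,h(a))$, $u=x-a$ and
$$g=u^n+b_1u^{n-1}+\cdots+b_{n-1}u.$$
Then $a$, the $b_j$ and the coefficients of $h$ are coordinates on the affine space $q^{-1}(U)$. The components of the section are the power sums $\tr(u^j)$ for $1\leq j\leq n-1$. By Newton's identities they generate the ideal $(b_1,\ldots,b_{n-1})$. So $Y$ has multiplicity one, and $c_{n-1}(q^*E^\vee)\cap[\Xi_n]=[Y]$. Applying $q_*$ gives the second identity.
\end{proof}

For $\lambda\in\Pi(n,d)$ choose disjoint open balls $B_1,\ldots,B_r\subset\IC^2$. Taking unions identifies $N_\lambda=\prod_i\Hilb^{\lambda_i}(B_i)$ with an open subset of $H_n$ in the classical topology. On it $V_n$ is the direct sum of the pull-backs of the $V_{\lambda_i}$. Translating $Z_{\lambda_i}$ to the centre of $B_i$ gives a compact subvariety $Z_\lambda=\prod_iZ_{\lambda_i}\subset N_\lambda$ of dimension $d$. Put $\langle\beta\rangle_\lambda=(-1)^d\int_{Z_\lambda}\beta$, which is zero for $\beta$ homogeneous of degree other than $d$. For classes $\beta_i\in H^*(H_{\lambda_i};\IZ)$ we then have
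\begin{equation}\label{eq:Product}
\langle\beta_1\times\cdots\times\beta_r\rangle_\lambda=\prod_i\langle\beta_i\rangle_{(\lambda_i)}.
\end{equation}
Our candidate for the inverse of $\Psi\Phi$ is the degree preserving additive map
$$\Theta:H^*(H_n;\IZ)\lra\kc(S_n),\qquad\Theta(\beta)=\sum_{\lambda\vdash n}\langle\beta\rangle_\lambda\,\chi_\lambda.$$

\begin{proposition}\label{pr:Duality}---
With rational coefficients, $\Theta\Psi\Phi(\chi_\lambda)=\chi_\lambda$.
\end{proposition}

\begin{proof}
Let $\lambda$ and $\mu$ both have $r$ parts. A member of $X_\lambda\cap N_\mu$ has at most $r$ points of support, hence exactly one in each ball. So this intersection is empty for $\mu\neq\lambda$, and for $\mu=\lambda$ it is the part of $\prod_iX_{\lambda_i}$ in $N_\lambda$. Proposition \ref{pr:Euler} gives $\langle[X_m]\rangle_{(m)}=m$. By (\ref{eq:Product}) it follows that $\Theta[X_\lambda]=\lambda_1\cdots\lambda_r\,\chi_\lambda$. Now use (\ref{eq:PsiPhi}).
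\end{proof}

\section{The hook ideals}\label{se:Hooks}

Let $T=\IC^*$ act on $\IC[x,y]$ with weight $-1$ on $x$ and weight $1$ on $y$. Then $T$ acts on $H_n$ and $V_n$, and equivariant Chern classes lift $\kappa$ to a map $\kappa_T:\Lambda_n\to H_T^*(H_n;\IZ)$. Let $t\in H^2_T(\mathrm{pt};\IZ)$ be the class of the character of weight $1$. The Gysin sequence of the $\IC^*$-bundle $H_n\times ET\to H_n\times_TET$ contains the exact sequence
\begin{equation}\label{eq:Gysin}
H_T^{2d-2}(H_n;\IZ)\stackrel{t}{\lra}H_T^{2d}(H_n;\IZ)\lra H^{2d}(H_n;\IZ).
\end{equation}
The ideals
$$I_k=(x^{n-k},\,xy,\,y^{k+1}),\qquad0\leq k\leq n-1,$$
are fixed points of $H_n$. The quotient by $I_k$ has the basis $y^k,\ldots,y,1,x,\ldots,x^{n-1-k}$, so the weights of $V_n^\vee$ at $I_k$ are the entries of $w_k$. Therefore
\begin{equation}\label{eq:Restriction}
\kappa_T(f)|_{I_k}=f(w_k)\,t^d\qquad\text{for }f\in\Lambda_n(d).
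\end{equation}

\begin{proposition}\label{pr:Main}---
We have $\Theta\kappa=\rho$. Moreover, $\Theta$ is bijective and $\kappa$ is surjective.
\end{proposition}

\begin{proof}
In each degree $d$ the first assertion implies the other two. Indeed, by Proposition \ref{pr:Onto} it makes $\Theta$ a surjection between free abelian groups of the same rank $|\Pi(n,d)|$. So $\Theta$ is bijective in that degree, and $\kappa=\Theta^{-1}\rho$ is surjective.

By Proposition \ref{pr:Coefficients}, the first assertion in degree $d$ says that
\begin{equation}\label{eq:Main}
\langle\kappa(f)\rangle_\lambda=\phi_\lambda(f)\qquad\text{for }f\in\Lambda_n(d),\ \lambda\in\Pi(n,d).
\end{equation}
We prove this by induction on $n$. It is clear for $n=1$ and vacuous for $d\geq n$.

Let $d<n-1$. Then all parts of $\lambda$ are smaller than $n$. By the Whitney formula, the restriction of $\kappa(f)$ to $N_\lambda$ is obtained by applying $\kappa\times\cdots\times\kappa$ to $f\in\Lambda_{\lambda_1}\otimes\cdots\otimes\Lambda_{\lambda_r}$. Thus (\ref{eq:Main}) follows from (\ref{eq:Product}) and the induction hypothesis. In particular, $\kappa$ is surjective in all degrees below $n-1$.

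\medbreak\noindent{\em Claim: If $g\in\Lambda_n(n-1)$ and $\kappa(g)=0$, then $\phi_n(g)=0$.}

By (\ref{eq:Gysin}) we can write $\kappa_T(g)=t\beta$. The image of $\beta$ in ordinary cohomology is $\kappa(g_{n-2})$ for some $g_{n-2}\in\Lambda_n(n-2)$, so $\beta-\kappa_T(g_{n-2})$ is again divisible by $t$. Continuing down to degree $0$, we find $g_j\in\Lambda_n(j)$ with
$$\kappa_T(g)=t\,\kappa_T(g_{n-2})+t^2\kappa_T(g_{n-3})+\cdots+t^{n-1}\kappa_T(g_0).$$
By (\ref{eq:Restriction}) the polynomial $g-g_{n-2}-\cdots-g_0$ vanishes at $w_0,\ldots,w_{n-1}$. Its component of degree $n-1$ is $g$, so (\ref{eq:Difference}) gives $\phi_n(g)=0$. This proves the claim.

\medbreak
Finally let $d=n-1$. The group $H^{2n-2}(H_n;\IZ)$ is infinite cyclic. It is generated by $\kappa(e_{n-1})$, because $\langle\kappa(e_{n-1})\rangle_{(n)}=1$ by Proposition \ref{pr:Euler}. For $f\in\Lambda_n(n-1)$ and $a=\langle\kappa(f)\rangle_{(n)}$ we therefore have $\kappa(f-ae_{n-1})=0$. The claim yields $\phi_n(f)=a\,\phi_n(e_{n-1})=a$, which is (\ref{eq:Main}).
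\end{proof}

\section{Proof of Theorem \ref{th:Main}}

By Proposition \ref{pr:Main}, the map $\Theta:H^*(H_n;\IZ)\to\kc(S_n)$ is bijective, and every integral cohomology class has the form $\kappa(f)$. Since $\kappa$ and $\rho$ are ring homomorphisms,
$$\Theta\big(\kappa(f)\cup\kappa(g)\big)=\rho(fg)=\Theta\kappa(f)\cup\Theta\kappa(g).$$
So $\Theta$ is an isomorphism of graded rings. As $H^*(H_n;\IZ)$ is torsion free, Proposition \ref{pr:Duality} shows that its inverse is the restriction of $\Psi\Phi$ to $\kc(S_n)$.\qed

\begin{remark}---
Two inputs of \cite{LS} have become consequences. The surjectivity of $\kappa$ is the theorem that the Chern classes of $V_n$ generate $H^*(H_n;\IZ)$. Next, $\phi_\lambda(e_d)=1$ for all $\lambda\in\Pi(n,d)$, so $\rho(e_d)$ is the sum of all permutations of degree $d$. Hence $\Psi\Phi$ sends the sign character to the total Chern class of $V_n$, which is Lehn's formula \cite[Theorem 4.6]{Lehn} for the plane. We also obtain the relations among the Chern classes:
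$$H^*(H_n;\IZ)=\Lambda_n\big/\{f\mid\phi_\lambda(f)=0\text{ for all }\lambda\vdash n\}.$$
For example, in top degree $c_{d_1}(V_n)\cdots c_{d_s}(V_n)=\frac1n\binom n{d_1}\cdots\binom n{d_s}\,c_{n-1}(V_n)$ whenever $d_1+\cdots+d_s=n-1$.
\end{remark}

\end{document}
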